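# Connected components of maximal parabolic Sp(2n,ℝ)-Higgs moduli spaces for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact number of connected components of the moduli space of maximal parabolic $\mathrm{Sp}(2n,\mathbb R)$-Higgs bundles, for every rank, every hyperbolic punctured surface and every system of real weights. For weights in $\{0,\frac12\}$ and $n\ge3$, the answer is strictly larger than the lower bound of Kydonakis, Sun and Zhao, which was later asserted to be exact. For $n=2$, their bound fails as soon as there are two punctures.

## 1. Introduction

Let $X$ be a compact connected Riemann surface of genus $g\ge0$ with canonical bundle $K$. Let $D$ be a set of $s\ge1$ points, and assume
$$\kappa:=2g-2+s>0 .$$
As in [KSZ1], a *parabolic $\mathrm{Sp}(2n,\mathbb R)$-Higgs bundle* is a parabolic bundle $V$ of rank $n$ with symmetric parabolic morphisms $\beta:V^\vee\to V\otimes K(D)$ and $\gamma:V\to V^\vee\otimes K(D)$. It is semistable or polystable if the associated parabolic Higgs bundle $V\oplus V^\vee$ is. It is *maximal* if $\operatorname{pardeg}V=n\kappa/2$.

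A *weight system* $\alpha$ assigns to each $x\in D$ a multiset $\alpha(x)$ of $n$ numbers in $[0,1)$. Let $\mathcal M_\alpha$ be the moduli space of maximal polystable objects in which $V$ has weights $\alpha$. Let $\mathcal M^{max}_{par}$ be the disjoint union of the $\mathcal M_\alpha$ with all weights in $\{0,\frac12\}$.

### Previous results

For closed surfaces of genus $g\ge2$, the number of maximal components is $3\cdot2^{2g}+2g-4$ for $n=2$ (Gothen [G]). It is $3\cdot 2^{2g}$ for $n\ge3$ (García-Prada, Gothen and Mundet i Riera [GGM]). The adjoint groups are treated in [GO].

The main theorem of [KSZ1] (Theorems 7.9 and 7.10) states that the number of components of $\mathcal M^{max}_{par}$ is at least $2^{2g+s-1}$ for $n=1$, and at least
$$(2^s+1)2^{2g+s-1}+2^s(\kappa-1)\quad(n=2),\qquad (2^s+1)2^{2g+s-1}\quad(n\ge3).\tag{1.1}$$
The sequel [KSZ2] asserts that (1.1) is exact, and gives similar formulas for other rational weights.

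For $n=2$, $g\ge2$ and all weights equal to $\frac12$, the count of twisted $\mathrm{GL}(2,\mathbb R)$-Higgs bundles by Baraglia and Schaposnik [BS] gives $3\cdot2^{2g}+\kappa-2$ components.

### New results

Let $a_x$ and $b_x$ be the multiplicities of $\frac12$ and of $0$, respectively, in $\alpha(x)$. Call $\alpha$ *admissible* if every $\alpha(x)$ is invariant under $w\mapsto-w \bmod 1$ and $\sum_x b_x$ is even. Put
$$p=\#\{x:a_x>0,\ b_x>0\},\qquad q=\#\{x:a_x=b_x=0\},\qquad e=\#\{x:a_x=0<b_x\}.$$

**Theorem A.** *The space $\mathcal M_\alpha$ is nonempty if and only if $\alpha$ is admissible. For admissible $\alpha$, it has $2^{2g}$ connected components if $n=1$. For $n\ge2$ the exact number of components is as follows.*

| case | $n\ge3$ | $n=2$ |
|---|---|---|
| $p>0$ | $2^{2g+\max(q-1,0)}$ | $2^{2g+\max(q-1,0)}$ |
| $p=0,\ q>0$ | $3\cdot2^{2g+q-1}$ | $3\cdot2^{2g+q-1}+2^{q-2}(4\kappa-q-5)$ |
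| $p=q=0$, $e$ even | $3\cdot2^{2g}$ | $3\cdot2^{2g}+\kappa-2$ |
| $p=q=0$, $e$ odd | $2^{2g}$ | $2^{2g}+\kappa-1$ |

The last row occurs only for even $n$.

**Corollary B.** *The number of components of $\mathcal M^{max}_{par}$ is exactly*
$$2^{2g}\Big(\Big\lceil \frac{(n+1)^s}{2}\Big\rceil+2^s\Big)\quad(n\ge3),\qquad 2^{2g}\Big(\frac{3^s+1}{2}+2^s\Big)+2^{s-1}(2\kappa-3)\quad(n=2).$$
*This is strictly larger than (1.1) if $n\ge3$, or if $n=2$ and $s=1$. It is strictly smaller than (1.1) if $n=2$ and $s\ge2$.*

So (1.1) is never the exact count. Part of the discrepancy can be seen directly. Multiplicities of weights are locally constant. For $s=2$, direct sums of rank one objects realise $(b_{x_1},b_{x_2})=(k,k)$ for every $0\le k\le n$, so no formula independent of $n$ can hold. For $n=2$, the group $\mathrm O(2)$ has only three conjugacy classes of elements of order at most two, which explains the growth $3^s$ in place of $4^s$.

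### Method

The Cayley correspondence [G, BGG, KSZ1] replaces $V$ by a parabolic orthogonal bundle $W$ with a symmetric twisted endomorphism. For $n\ge3$ we show that each topological type of $W$ gives one component, and that all other components come from a parabolic version of the Hitchin section [H].

In place of Morse theory, we study a very general point of each component. In positive genus we use a filtration with semistable graded object, in the spirit of Simpson [S], chosen with minimal norm as in Kempf's theory [K]. Genus zero needs a different argument.

## 2. Preliminaries

### Parabolic bundles

From now on bundles, morphisms, duals, tensor products and degrees are parabolic, unless called *ordinary*. Subbundles carry the induced structure. We often omit tensor signs.

For $w\in\mathbb R$, the line bundle $\mathcal O(wx)$ has underlying bundle $\mathcal O(\lfloor w\rfloor x)$ and weight $w-\lfloor w\rfloor$. Every bundle is locally a sum of these. We write $\lfloor E\rfloor$ for the ordinary bundle underlying $E$, and $H^i(E)=H^i(X,\lfloor E\rfloor)$. The functor $\lfloor\cdot\rfloor$ is exact, and $\deg\lfloor E\rfloor\le\deg E$. A nonzero section of a line bundle $A$ has an effective real divisor of degree $\deg A$, integral outside $D$.

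An *orthogonal bundle* is a bundle $W$ with a symmetric isomorphism $W\cong W^\vee$. Put $L=K(D)^2$. A *pair* $(W,\varphi)$ consists of an orthogonal bundle and a symmetric morphism $\varphi:W\to WL$. It is *semistable* if every $\varphi$-invariant subbundle has degree $\le0$.

For any subbundle $G$, the form on $G/(G\cap G^\perp)$ is generically nondegenerate. Hence
$$\deg G\le\deg(G\cap G^\perp).\tag{2.1}$$
So semistability can be tested on isotropic invariant subbundles. In particular, *a pair is semistable if $\varphi$ has distinct eigenvalues at some point of $X\setminus D$*, since no eigenvector there is isotropic.

**Lemma 2.1.** *Maximal semistable triples with weights $\alpha$ are equivalent, also in families, to semistable pairs of rank $n$ with weights $\alpha-\frac12 \bmod 1$.*

*Proof.* Let $r=\operatorname{rk}\gamma$, and let $J\subset V^\vee$ be the saturation of $\gamma(V)K(D)^{-1}$. The subbundles $\ker\gamma$ and $V\oplus J$ are invariant, so
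$$\deg V\le\deg\ker\gamma+\deg J+r\kappa\le-\deg V+r\kappa .$$
Maximality forces $r=n$. Then $\det\gamma$ is a nonzero map between line bundles of equal degree, so $\gamma$ is an isomorphism.

Fix $L_0=K^{1/2}(\frac12D)$. Then $\gamma$ makes $W=VL_0^{-1}$ orthogonal, and $\varphi=\beta\gamma$ is symmetric. This construction is reversible.

An invariant $G\subset W$ gives an invariant subbundle $GL_0\oplus GL_0^{-1}$ of $V\oplus V^\vee$, of degree $2\deg G$. Conversely, a maximal destabilising Higgs subbundle of $V\oplus V^\vee$ is preserved by $\operatorname{diag}(1,-1)$, by uniqueness. So it is $G_1L_0\oplus G_2L_0^{-1}$ with $G_1\subset G_2$ and $\varphi G_2\subset G_1L$. Both $G_i$ are $\varphi$-invariant, and its degree is at most $\deg G_1+\deg G_2$. Thus the two semistability conditions agree. ∎

The weights of an orthogonal bundle are symmetric under $w\mapsto -w$. We therefore assume from now on that $\alpha$ has this symmetry. At $x$, the bundle $W$ has weight $0$ with multiplicity $a_x$ and weight $\frac12$ with multiplicity $b_x$.

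Let $\mathcal B$ be the smooth stack of orthogonal bundles with these weights, and $\mathcal S$ the stack of semistable pairs. As usual, $\mathcal M_\alpha$ is the good quotient of the semistable objects. The map $\mathcal S\to\mathcal M_\alpha$ is a quotient map with connected fibres, so it suffices to count the components of $\mathcal S$.

### Deformations

Let $\Lambda\cong\wedge^2W$ and $S\cong\operatorname{Sym}^2W$ be the bundles of skew and symmetric endomorphisms. Both are self-dual under the trace form. For a small $\varepsilon>0$ put
$$\omega=K((1-\varepsilon)D),\qquad B=\omega L^{-1},\qquad\text{so that}\quad \deg B=-\kappa-\varepsilon s .$$
We fix $\varepsilon$ so small that
$$\lfloor E\rfloor^*\otimes K=\lfloor E^\vee\omega\rfloor\tag{2.2}$$
for every $E$ whose weights occur among those of $W\otimes W$. In particular, $H^1(SL)^*=H^0(SB)$.

The deformations of a pair are governed by the complex
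$$C:\ \lfloor\Lambda\rfloor\xrightarrow{[\varphi,\,\cdot\,]}\lfloor SL\rfloor .$$
First-order deformations form $\mathbb H^1(C)$, and obstructions lie in $\mathbb H^2(C)$ (cf. [BR, Y]).

Let $A$ be a line bundle and $f:WA\to W$ a map of rank $r>0$ commuting with $\varphi$. Its kernel and saturated image define invariant subbundles $G',G''\subset W$, and
$$r\deg A\le\deg G'+\deg G''.\tag{2.3}$$
For a semistable pair this gives $\deg A\le0$. Therefore
$$\mathbb H^2(C)^*=\{\psi\in H^0(SB):[\varphi,\psi]=0\}=0.$$
So **$\mathcal S$ is smooth, and its connected components are irreducible.**

A flag of subbundles is *self-dual* if it is preserved by $F\mapsto F^\perp$. Call a pair *general* if, for every self-dual flag $F_\bullet$, every first-order deformation of the pair extends to the flag and preserves all relations $\varphi F_i\subset F_jL$ that the flag satisfies. Call $W$ *general* if every first-order deformation of $W$ extends to every self-dual flag.

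**Lemma 2.2.** *Every nonempty open substack of $\mathcal S$ or of $\mathcal B$ contains a general point.*

*Proof.* Choose a smooth morphism to the open substack from an irreducible variety $T$. Flags with prescribed ranks, degrees, induced weights and incidence relations are parametrised by schemes of finite type over $T$. There are countably many such schemes.

Stratify their reductions by smooth varieties. By generic smoothness, the critical values of each stratum lie in a proper closed subset of $T$. A point outside all these countably many subsets is general. ∎

For an isotropic subbundle $F$, put $\mathfrak n_F=F\wedge F^\perp\subset\Lambda$. This is the annihilator of the stabiliser $\mathfrak p_F\subset\Lambda$ of $F$. It is an extension of $F\otimes(F^\perp/F)$ by $\wedge^2F$.

If a deformation $\xi\in H^1(\Lambda)$ extends to $F$, then $\xi$ maps to zero in $H^1(\Lambda/\mathfrak p_F)=H^0(\mathfrak n_F\omega)^*$. The classes $\xi$ that come from deformations of a pair form the kernel of $H^1(\Lambda)\to H^1(SL)$. Taking annihilators, we obtain for every isotropic $F$:
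$$H^0(\mathfrak n_F\omega)\subset[\varphi,H^0(SB)]\quad\text{if the pair is general},\tag{2.4}$$
$$H^0(\mathfrak n_F\omega)=0\quad\text{if $W$ is general}.\tag{2.5}$$
Statement (2.5) is a form of Laumon's very stability [La].

## 3. Components of the stack of orthogonal bundles

Define $c=2^{\max(q-1,0)},\ 2^q,\ 2,\ 1$ in the four rows of Theorem A, respectively.

**Proposition 3.1.** *Let $n\ge2$. The stack $\mathcal B$ is nonempty if and only if $\sum b_x$ is even. In that case:*

1. *For $n\ge3$, it has $2^{2g}c$ components.*
2. *For $n=2$, the number of components on which $\det W$ is nontrivial is $2^{2g}c$ if $p>0$, and $(2^{2g}-1)c$ if $p=0$.*

*Proof.* **Reduction to topology.** Write $\mathrm O=\mathrm O(n,\mathbb C)$. By Gram–Schmidt, on a disc around $x$ the bundle $W$ is isomorphic to a standard model. The model is an orthogonal sum of $a_x$ copies of $\mathcal O$, $b_x$ copies of $\mathcal O(\frac12x)$, and hyperbolic planes $\mathcal O(wx)\oplus\mathcal O(-wx)$ with $0<w<\frac12$. The same holds locally in families.

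On the punctured disc, the multivalued frames $z^{-w}$ make the model a flat bundle. Its holonomy $g_x\in\mathrm O$ has centraliser
$$Z_x=\mathrm O(a_x,\mathbb C)\times\mathrm O(b_x,\mathbb C)\times\textstyle\prod_j\mathrm{GL}(k_j,\mathbb C).$$
Rescaling $z$ retracts the automorphism group of the model onto $Z_x$.

Let $\Sigma$ be the complement of the open discs. Then $W$ determines a smooth $\mathrm O$-bundle on $\Sigma$, identified with the models along $\partial\Sigma$, up to isomorphism and the action of $\prod Z_x$. This invariant is locally constant in families.

Every value of the invariant occurs, because $\bar\partial$-operators on a curve are integrable. Two bundles with the same value are joined by an affine line of orthogonal $\bar\partial$-operators that are standard near the discs. So the invariant classifies the components of $\mathcal B$.

**Framed bundles.** Add a frame at a base point, and cut $\Sigma$ into a disc along $2g$ loops and $s$ arcs. A framed bundle is then a homotopy class of the following data: elements $f_1,\dots,f_{2g}$ and $(h_x)_{x\in D}$ of $\mathrm O$, together with a path from
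$$\prod_{j=1}^g[f_{2j-1},f_{2j}]\prod_x h_xg_xh_x^{-1}\tag{3.1}$$
to $1$. Such a path exists exactly when $\prod\det g_x=(-1)^{\sum b_x}$ equals $1$.

Fix lifts $\tilde g_x$ to the Pin group. They determine a lift of (3.1), independent of the lifts of $f_j$ and $h_x$. The lifted path ends at a sign $\sigma=\pm1$. For $n\ge3$ we have $\pi_1(\mathrm O)=\mathbb Z/2$. So framed bundles are classified by the independent signs
$$(\det f_j)_j,\qquad(\det h_x)_x,\qquad\sigma .$$

For $n=2$, the homotopy classes of paths form a $\mathbb Z$-torsor, and $\sigma$ records parity. The bundle $\det W$ is nontrivial exactly when some $f_j$ or some $g_x$ is a reflection. In that case, rotating the commutator partner of $f_j$, or the element $h_x$, through a full turn shifts the class of the path by $\pm2$. So the same signs classify these framed bundles. If $p=0$, nontriviality of $\det W$ excludes exactly one value of $(\det f_j)_j$. If $p>0$, it excludes none.

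**Forgetting the frames.** Changes of frame do not affect $\det f_j$. Write the remaining signs additively, as $\mathbb F_2^{s+1}$ with basis $(u_x)_{x\in D}$ and $u_\sigma$. Changing the base frame by a reflection adds $\sum_x u_x$.

In the Clifford algebra, conjugating $\tilde g_x$ by a unit vector in the $(+1)$-eigenspace of $g_x$ multiplies it by $(-1)^{b_x}$. For a unit vector in the $(-1)$-eigenspace, the factor is $(-1)^{b_x-1}$. The corresponding reflections generate $\pi_0(Z_x)$. We must therefore divide $\mathbb F_2^{s+1}$ by the vectors
$$\sum_xu_x,\qquad u_x+b_xu_\sigma\ \ (a_x>0),\qquad u_x+(b_x+1)u_\sigma\ \ (b_x>0).$$

If $p>0$, the quotient is $\mathbb F_2^q/\langle(1,\dots,1)\rangle$.

If $p=0$, note that $b_x\equiv n \bmod 2$ whenever $a_x=0$. There remain $q+1$ generators and the single relation
$$\sum_{a_x=b_x=0}u_x+e(n+1)u_\sigma=0.$$
Here $en\equiv\sum b_x\equiv0$, so $e(n+1)\equiv e \bmod 2$. In every case the quotient has $c$ elements. ∎

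## 4. Pairs of Hitchin type

In Sections 4–7 we assume $n\ge3$.

For a line subbundle $M\subset W$, the expression $\langle m,\varphi^im\rangle$ defines a section $c_i\in H^0(M^{-2}L^i)$.

**Definition.** A pair is *of Hitchin type* if, for some $M$, we have $c_0=\dots=c_{n-2}=0$, and $c_{n-1}$ is nonzero with a divisor $\Delta$ whose coefficients are all less than $1$.

Suppose for the moment only that $c_0=\dots=c_{n-2}=0\ne c_{n-1}$. The saturated spans $F_i$ of $m,\dots,\varphi^{i-1}m$ form a full self-dual flag. Put $M_i=F_i/F_{i-1}$. The induced maps $\varphi_i:M_i\to M_{i+1}L$ are nonzero, and their divisors satisfy
$$\Delta_i\ge0,\qquad\Delta_i=\Delta_{n-i},\qquad\Delta=\Delta_1+\dots+\Delta_{n-1}.$$
The line bundle $I=M\,K(D)^{1-n}(\frac12\Delta)$ satisfies $I^2\cong\mathcal O$, and
$$M_i=I\,K(D)^{n+1-2i}(R_i),\qquad R_i=-\tfrac12\Delta+\Delta_1+\dots+\Delta_{i-1}.\tag{4.1}$$
Here $R_1\le\dots\le R_n$ and $R_{n+1-i}=-R_i$.

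For a pair of Hitchin type, the coefficients of the $R_i$ lie in $(-\frac12,\frac12)$. Thus $I$ is *compatible*, by which we mean that $I^2\cong\mathcal O$ and $WI$ has no weight $\frac12$.

A line bundle with $I^2\cong\mathcal O$ has weight $\frac12$ on a subset of $D$ of even size, and weight $0$ elsewhere. Each such subset gives $2^{2g}$ bundles. Compatibility says that the subset contains every $x$ with $b_x>0$ and no $x$ with $a_x>0$. In the four rows of Theorem A, the number of compatible $I$ is therefore
$$0,\qquad2^{2g+q-1},\qquad2^{2g},\qquad0.\tag{4.2}$$

**Proposition 4.1.** *For compatible $I$, let $\mathcal H_I$ be the locus of pairs of Hitchin type with this $I$. It is irreducible, open in the stack of all pairs, and meets $\mathcal S$. The loci $\mathcal H_I$ are pairwise disjoint, and $H^1(SL)\neq0$ on each of them.*

*Proof.* **Irreducibility.** After tensoring by $I$, we may assume $I=\mathcal O$ and take the weights in $(-\frac12,\frac12)$. A pair is then an ordinary orthogonal bundle $E=\lfloor W(\frac12D)\rfloor$ with a symmetric field $\varphi$, together with a $\varphi(x)$-invariant isotropic flag of prescribed type in each $E_x$.

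By (4.1), the maps $\varphi_i$ induce isomorphisms on the graded pieces of $E$. So $E=\bigoplus_{i=0}^{n-1}K(D)^{n-1}L^{-i}$, and $\varphi$ is the companion matrix of its characteristic polynomial
$$P\in\textstyle\bigoplus_{i=1}^nH^0(L^i).$$
After scaling so that $c_{n-1}=1$, the form is determined by $P$ through Cayley–Hamilton.

Conversely, any $P$ with any invariant isotropic flags of the prescribed type gives a point of $\mathcal H_{\mathcal O}$. Indeed, the first summand gives a line subbundle $M=K(D)^{n-1}(R)$, with the coefficients of $R$ in $(-\frac12,\frac12)$, and $\Delta=-2R$.

Invariant subspaces of $E_x\cong\mathbb C[T]/(P_x)$ are the ideals $(P_x/Q)$, for monic divisors $Q$ of $P_x$. The orthogonal complement of this ideal is $(Q)$. So the ideal is isotropic exactly when $Q^2\mid P_x$. The flags therefore correspond to factorisations
$$P_x=Q_{x,1}^2\cdots Q_{x,k}^2\,Q_{x,0}$$
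into monic polynomials of prescribed degrees.

Since $\deg L^i(-D)>2g-2$, the evaluation $P\mapsto(P_x)_{x\in D}$ is surjective. Hence the data $(P,Q_{x,j})$ form an affine space, and $\mathcal H_I$ is irreducible. Taking $P=T^n-u$ with $0\ne u\in H^0(L^n(-D))$ gives a pair with generically distinct eigenvalues. This pair is semistable.

**Openness.** Give $M_i$ the grade $\frac{n+1}2-i$. Deformations of the pair together with its flag, subject to $\varphi F_i\subset F_{i+1}L$, are governed by a subcomplex of $C$. The quotient complex has graded pieces
$$\bigoplus_{\substack{i<j\\ i+j=n+1-k}}\lfloor M_iM_j\rfloor\longrightarrow\bigoplus_{\substack{i\le j\\ i+j=n+2-k}}\lfloor M_iM_jL\rfloor,\qquad k<0 .$$
For these indices the coefficients of $R_i+R_j$ lie in $[0,1)$. So every summand is $L^k$, and on each fibre the map is the bracket with a principal nilpotent.

That bracket maps grade $k$ of $\mathfrak{gl}_n$ onto grade $k-1$, and it exchanges skew and symmetric matrices. So the displayed map is surjective. The two ranks agree, by the bijection $(i,j)\mapsto(i+1,j)$.

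The quotient complex is thus acyclic, and forgetting the flag is étale at our point. For nearby flagged pairs the $\varphi_i$ remain nonzero, and the degrees and weights of the $M_i$ are unchanged. Hence $\Delta$ and the 2-torsion bundle $I$ are unchanged.

**Disjointness.** Suppose $M'$ is another line as in the definition, with divisor $\Delta'$. It maps nontrivially to some $M_i$. Then
$$M'^{-2}M_i^2=L^{2-2i}(\Delta'+2R_i)$$
has a nonzero section. For $i\ge2$, its underlying bundle has degree at most $s-4\kappa<0$. So $M'=M$, and the pair determines $I$.

Finally, $\lfloor SL\rfloor$ has the quotient $\lfloor M_n^2L\rfloor=L^{2-n}$, which has negative Euler characteristic. Hence $H^1(SL)\ne0$. ∎

We will recognise pairs of Hitchin type by the following criterion.

**Proposition 4.2.** *Let $M\subset W$ be an isotropic line subbundle that is not $\varphi$-invariant. Suppose every germ of $\lfloor\mathfrak n_M\omega\rfloor$ equals $[\varphi,\psi]$ for a germ $\psi$ of $\lfloor SB\rfloor$ that is nilpotent and kills $M$. Then the pair is of Hitchin type.*

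*Proof.* **Step 1: the generic point.** Work over $\mathbb C(X)$, trivialise the line bundles, and let $m$ span $M$. Apply the hypothesis to $m\wedge v$. For each $v\in m^\perp$ we get a nilpotent $\psi$ with $\psi m=0$ and
$$\psi\varphi u=\varphi\psi u-\langle v,u\rangle m+\langle m,u\rangle v\qquad\text{for all }u.\tag{4.3}$$

Suppose all $c_i$ vanish. The span $U$ of all the $\varphi^im$ has dimension $r\ge2$. Choose $v$ orthogonal to $m,\dots,\varphi^{r-2}m$, with $\langle v,\varphi^{r-1}m\rangle=1$. By (4.3), $\psi$ kills $m,\dots,\varphi^{r-1}m$, hence all of $U$. But (4.3) also gives $\psi\varphi^rm=-m$, a contradiction.

So there is a least $r$ with $c_r\ne0$. Now let $U$ be the span of $m,\dots,\varphi^rm$. Its Gram matrix is antitriangular, so $U$ is nondegenerate of dimension $r+1$.

Suppose $r<n-1$. Let $y$ be the projection of $\varphi^{r+1}m$ to $U^\perp$. Choose a nonzero $v\in U^\perp$, taking $v=y$ if $y\ne0$. By (4.3), $\psi U=0$ and $\psi y=c_rv$. This forces $y\ne0$ and $\psi y=c_ry$, contradicting nilpotency.

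Hence $r=n-1$, and the flag $F_\bullet$ and the divisors $\Delta_i$ are defined.

**Step 2: the divisor.** Fix $2\le j\le n-1$. Any germ of $\lfloor M_1M_j^{-1}\omega\rfloor$ lifts to a germ $\theta$ of $\lfloor(M\wedge F_{n+1-j})\omega\rfloor$. This $\theta$ kills $F_{j-1}$ and maps $F_j$ into $M\omega$.

Write $\theta=[\varphi,\psi]$ as in the hypothesis. From $\psi\varphi=\varphi\psi-\theta$ we get, by induction, that $\psi$ kills $F_j$. Then $\psi\varphi=-\theta$ on $F_j$, so $\psi$ induces a map $M_{j+1}\to M_1B$. It follows that composition with $\varphi_j$,
$$\lfloor M_1M_{j+1}^{-1}B\rfloor\longrightarrow\lfloor M_1M_j^{-1}\omega\rfloor,$$
is surjective, hence an isomorphism.

By (2.2), the map $\lfloor M_1^{-1}M_j\rfloor\to\lfloor M_1^{-1}M_{j+1}L\rfloor$ is an isomorphism too. This says
$$\lfloor\Delta_1+\dots+\Delta_{j-1}\rfloor=\lfloor\Delta_1+\dots+\Delta_j\rfloor .$$
As this holds for all $2\le j\le n-1$, we have $\lfloor\Delta\rfloor=\lfloor\Delta_1\rfloor$. But $\Delta\ge\Delta_1+\Delta_{n-1}=2\Delta_1$, so $\lfloor\Delta_1\rfloor\ge2\lfloor\Delta_1\rfloor$. Therefore $\lfloor\Delta\rfloor=0$. ∎

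The next two sections prove the key result.

**Theorem 4.3.** *For $n\ge3$, a general semistable pair with $H^1(SL)\ne0$ is of Hitchin type.*

## 5. Proof of Theorem 4.3 for $g\ge1$

### An optimal filtration

Consider decreasing real filtrations $W^{\ge\lambda}$ by subbundles such that
$$(W^{\ge\lambda})^\perp=W^{>-\lambda},\qquad\varphi W^{\ge\lambda}\subset W^{\ge\lambda-1}L .$$
Call these *transversal*. The trivial filtration, with its only jump at $0$, is transversal. List the jumps with multiplicity as $\lambda_1\ge\dots\ge\lambda_n$, and put
$$d=\sum_\lambda\lambda\deg\operatorname{gr}^\lambda W,\qquad\nu=\sum_i\lambda_i^2 .$$

*There is a transversal filtration that maximises $d$ and, subject to this, minimises $\nu$.*

To see this, note that $d$ is the sum, over the proper steps of the filtration, of the degree of the step times the gap between the two adjacent jumps. Shrinking a gap together with its dual gap preserves transversality and decreases $\nu$. If a gap exceeds $1$, its step is $\varphi$-invariant and so has degree $\le0$.

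We may therefore restrict to filtrations whose gaps are at most $1$ and whose steps have degree $\ge0$. Degrees of subbundles of $W$ are bounded above and discrete. So only finitely many patterns of ranks, degrees and relations $\varphi F_i\subset F_jL$ occur. For each pattern, the allowed gaps (including zero) form a compact polytope. This proves the claim.

Fix such a filtration. Let $\bar W=\bigoplus\bar W_\lambda$ be the graded orthogonal bundle, with induced field $\bar\varphi:\bar W_\lambda\to\bar W_{\lambda-1}L$. For a graded bundle $G$, put $\operatorname{wt}G=\sum\lambda\operatorname{rk}G_\lambda$.

**Lemma 5.1.** *Let $A$ be a line bundle. Let $f:\bar WA\to\bar W$ be a nonzero map that commutes with $\bar\varphi$ and shifts the grading by $k$. Then $\deg A\le0$. If $k<0$, then $\deg A<0$.*

*Proof.* We first show that every graded $\bar\varphi$-invariant subbundle $G$ has $\deg G\le0$, and that $\deg G=0$ implies $\operatorname{wt}G\ge0$.

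Suppose $G$ is isotropic. Refine the filtration by shifting the jumps on $G$, $G^\perp/G$ and $\bar W/G^\perp$ by $\eta$, $0$ and $-\eta$. For small $\eta>0$ the new filtration is transversal, because $G$ and $G^\perp$ are invariant. The quantity $d$ changes by $2\eta\deg G$, and $\nu$ changes by $4\eta\operatorname{wt}G+O(\eta^2)$. Optimality gives the assertion.

For arbitrary $G$, apply this to $G\cap G^\perp$ and use (2.1). Note that $\operatorname{wt}(G/(G\cap G^\perp))=0$, since this quotient is generically self-dual.

Now (2.3), applied to $f$, gives $\deg A\le0$. If $\deg A=0$, then $G'$ and $G''$ both have degree $0$. Since $\operatorname{wt}\bar W=0$, we get $k\operatorname{rk}f=\operatorname{wt}G'+\operatorname{wt}G''\ge0$. ∎

### The negative part of the deformation complex

The filtration of $W$ induces one on $C$, with graded pieces
$$C_k:\ \lfloor\bar\Lambda_k\rfloor\to\lfloor\bar S_{k-1}L\rfloor,\qquad k\in\mathbb R .$$
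By Lemma 5.1 and duality, $\mathbb H^2(C_k)=0$ for all $k$, and $\mathbb H^0(C_k)=0$ for $k<0$. In particular $\mathbb H^2(C^{\ge0})=0$.

Since the pair is general, $\mathbb H^1(C^{\ge0})\to\mathbb H^1(C)$ is surjective. So $C/C^{\ge0}$ has no hypercohomology. Its Euler characteristic is $-\sum_{k<0}\dim\mathbb H^1(C_k)$. Hence each $C_k$ with $k<0$ has no hypercohomology.

Fix $k<0$, and let $N$ and $Q$ be the kernel and cokernel sheaves of $C_k$. On a curve we have $\mathbb H^0(C_k)=H^0(N)$, $\mathbb H^2(C_k)=H^1(Q)$, and an exact sequence
$$0\to H^1(N)\to\mathbb H^1(C_k)\to H^0(Q)\to0 .$$
So $N$ and $Q$ have no cohomology. In particular $Q$ is torsion-free. Each of $N$ and $Q^*\otimes K$ is therefore zero or an ordinary bundle of slope $g-1$.

The theorem of Mukai and Sakai [MS] says that an ordinary bundle of rank $r$ and degree $\delta$ has a line subbundle of degree at least $(\delta-(r-1)g)/r$. For slope $g-1$ this bound is $g/r-1$. As $g\ge1$, there is a line subbundle $A$ of degree $\ge0$.

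Such an $A\subset N$ contradicts Lemma 5.1. By (2.2), $Q^*\otimes K$ is the kernel of $[\bar\varphi,\cdot]$ on $\lfloor\bar S_{1-k}B\rfloor$. So such an $A\subset Q^*\otimes K$ also contradicts Lemma 5.1, because $\deg AB^{-1}>0$.

Thus $N=Q=0$, and $C_k$ is an isomorphism for every $k<0$. Dualising, the map
$$[\varphi,\cdot]:\lfloor S^{>1}B\rfloor\longrightarrow\lfloor\Lambda^{>0}\omega\rfloor\tag{5.1}$$
is an isomorphism, and so is each of its graded pieces.

### Conclusion

If the filtration is trivial, then $\bar W=W$ and $\bar\varphi=0$. Lemma 5.1 then gives $H^0(SB)=0$, contrary to the hypothesis. So $\lambda_1>0$. Also $\lambda_2\ge0$, since $n\ge3$.

The top grade of $\Lambda$ is $\lambda_1+\lambda_2>0$, and that of $S$ is $2\lambda_1$. By (5.1), $2\lambda_1-1=\lambda_1+\lambda_2$. So $\lambda_1-\lambda_2=1$, and $M=W^{\ge\lambda_1}$ is an isotropic line subbundle. The top graded piece of (5.1) is nonzero, so $\bar\varphi M\ne0$ and $M$ is not invariant.

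Since $\lambda_1+\lambda_{n-1}=1$, we have $\mathfrak n_M\subset\Lambda^{>0}$. Sections of $S^{>1}B$ raise the filtration, so they are nilpotent and kill $M$. By (5.1), Proposition 4.2 applies. ∎

## 6. Proof of Theorem 4.3 for $g=0$

Here $K(D)=\mathcal O(\kappa)$, $L=\mathcal O(2\kappa)$ and $B=\mathcal O(-\kappa)(-\varepsilon D)$.

**Lemma 6.1.** *Let $t\ge-1$ be an integer. Suppose that $H^0(SB(-t))\ne0$, and that $H^0(\mathfrak n_F\omega(-t-1))=0$ for every isotropic subbundle $F$. Then there is an isotropic line subbundle $M$ such that $H^0(M^2B(-t))\ne0$ and $\lfloor\mathfrak n_M\omega\rfloor$ is globally generated.*

*Proof.* Take $0\ne\psi\in H^0(SB(-t))$. It is nilpotent, because $\deg B(-t)<0$. Since $\kappa+t\ge0$, there is a nonzero map $B(-t)\to\mathcal O$. Using this map, replace $\psi$ by its last nonzero power. Then $\psi^2=0$, so the saturated image $F$ of $\psi$ is isotropic. Moreover $\psi$ induces a generic isomorphism $F^\vee\to FB(-t)$.

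Suppose $\operatorname{rk}F\ge2$, and put $N=\lfloor(\wedge^2F)\omega\rfloor$. By (2.2) and the inclusion $\omega\subset\mathcal O(\kappa)$, the map $\wedge^2\psi$ gives a nonzero map
$$N^*(-2)\to N(-3\kappa-2t).$$
Let $\delta$ be the largest degree of a line summand of $N$. Then $-\delta-2\le\delta-3\kappa-2t$, so $\delta\ge t+1$. Since $\wedge^2F\subset\mathfrak n_F$, this contradicts the hypothesis.

So $F=M$ is a line, and $\psi\in H^0(M^2B(-t))$. We have $\mathfrak n_M=MW'$, where $W'=M^\perp/M$ is self-dual.

Suppose $\lfloor\mathfrak n_M\omega\rfloor$ is not globally generated. Then $H^1(\mathfrak n_M\omega(-1))\ne0$, so $H^0(M^{-1}W'(1))\ne0$ by duality. Multiplying by $\psi$ gives a nonzero section of $\mathfrak n_M\omega(1-2\kappa-t)$. As $1-2\kappa\le-1$, this again contradicts the hypothesis. ∎

Now let $(W,\varphi)$ be general and semistable, with $H^0(SB)\ne0$. Let $t\ge0$ be maximal such that $H^0(SB(-t))\ne0$. We check the second hypothesis of Lemma 6.1.

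Let $\theta\in H^0(\mathfrak n_F\omega(-t-1))$, and let $z_0,z_1$ be homogeneous coordinates. By (2.4),
$$z_0^iz_1^{t+1-i}\theta=[\varphi,\psi_i]\quad\text{with }\psi_i\in H^0(SB),\qquad0\le i\le t+1 .$$
The section $z_0\psi_i-z_1\psi_{i+1}$ of $SB(1)$ commutes with $\varphi$. It vanishes by (2.3), because $\deg B(1)<0$. Hence $\psi_0/z_1^{t+1}=\psi_{t+1}/z_0^{t+1}$ is a global section of $SB(-t-1)$. It is zero by maximality of $t$, so $\theta=0$.

Lemma 6.1 now gives $M$ and a nonzero $\psi\in H^0(M^2B(-t))$. In particular $\deg M>0$, so $M$ is not invariant.

Let $\psi'\in H^0(SB)$. Then $\psi\psi'+\psi'\psi$ is a section of $SB^2(-t)\subset SB(-t-\kappa)$, so it vanishes. At the generic point this reads $m\otimes\psi'm+\psi'm\otimes m=0$. Thus $\psi'$ kills $M$.

Every product of elements of $H^0(SB)$ has trace zero, since $\deg B<0$. So every $\mathcal O$-linear combination of such elements is nilpotent, and it kills $M$. By (2.4) and global generation, every germ of $\lfloor\mathfrak n_M\omega\rfloor$ is the bracket of $\varphi$ with such a combination. Proposition 4.2 applies. ∎

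## 7. Proof of Theorem A for $n\ge3$

**Lemma 7.1.** *If $W$ is general, then $H^1(SL)=0$, and $(W,\varphi)$ is semistable for some $\varphi$.*

*Proof.* Fix $y\in X\setminus D$. It suffices to show that $H^1(SL(-y))=0$. For then $H^1(SL)=0$, and $H^0(SL)$ surjects onto the fibre at $y$, so some $\varphi$ has distinct eigenvalues there.

Suppose instead that $H^0(SB(y))\ne0$.

If $g=0$, then (2.5) allows us to apply Lemma 6.1 with $t=-1$. It gives a globally generated bundle $\lfloor\mathfrak n_M\omega\rfloor$ of rank $n-2>0$. This contradicts (2.5).

If $g\ge1$, a nonzero section of $SB(y)$ is nilpotent, since $\deg B(y)<0$. The saturated image $F$ of its last nonzero power is isotropic. There is a generic isomorphism $F^\vee\to F\otimes B(y)^j$ with $j\ge1$, so $\deg F>0$. Hence
$$\deg\mathfrak n_F=(n-\operatorname{rk}F-1)\deg F>0 .$$
By Riemann–Roch, $\chi(\lfloor\mathfrak n_F^\vee\rfloor)<0$. So $H^0(\mathfrak n_F\omega)\ne0$, again contradicting (2.5). ∎

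For a component $b$ of $\mathcal B$, let $\mathcal U_b\subset\mathcal S$ be the locus where $W\in b$ and $H^1(SL)=0$. It is open in $\mathcal S$, and nonempty by Lemmas 2.2 and 7.1. It is irreducible, being open in a vector bundle over an open substack of $b$.

By Proposition 4.1, the sets $\mathcal U_b$ and $\mathcal H_I\cap\mathcal S$ are pairwise disjoint, nonempty, irreducible and open. The components of $\mathcal S$ are irreducible, so these sets lie in distinct components. By Lemma 2.2 and Theorem 4.3, every component meets one of them. This proves:

**Theorem 7.2.** *For $n\ge3$ there is a bijection*
$$\pi_0(\mathcal M_\alpha)\ \cong\ \pi_0(\mathcal B)\ \sqcup\ \{\text{compatible } I\}.$$

Adding the numbers in Proposition 3.1 and (4.2) gives Theorem A for $n\ge3$. ∎

## 8. Ranks one and two

**Rank one.** Here $W^2\cong\mathcal O$, and $\varphi\in H^0(L)$ is arbitrary. There are $2^{2g}$ choices of $W$ if $\sum b_x$ is even, and none otherwise.

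**Rank two, $\det W$ nontrivial.** An isotropic line subbundle would trivialise $\det W$, so there is none. Hence every pair is semistable. Also $H^0(SB)=0$, since a nonzero section would be nilpotent with isotropic image. So $\mathcal S$ is a vector bundle over this part of $\mathcal B$, and Proposition 3.1(2) counts its components. This settles the case $p>0$, where $\det W$ is always nontrivial.

**Rank two, $\det W$ trivial.** Now $p=0$. We follow the description by symmetric products used in [G], and in [M] for parabolic $\mathrm{SL}(2,\mathbb R)$-Higgs bundles. We have $W=M\oplus M^{-1}$, and $M^{\pm1}$ are the only isotropic line subbundles. The field consists of a section of $L$ and sections $\varphi_\pm\in H^0(M^{\pm2}L)$. Put $d_\pm=\deg\lfloor M^{\pm2}L\rfloor$, so that
$$d_++d_-=4\kappa-q>0 .$$
The *type* of $M$, meaning its weights and degree, is locally constant up to $M\leftrightarrow M^{-1}$. Fix a type with $\deg M\ge0$. Then $d_+>2\kappa-s\ge2g-1$, so the choices of $\varphi_+$ form a vector bundle.

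If $\deg M=0$, the same bound holds for $d_-$, and every pair is semistable. This gives one component.

If $\deg M>0$, semistability means $\varphi_-\ne0$, which requires $d_-\ge0$. The data $(M,[\varphi_-])$ form the pullback to $\operatorname{Sym}^{d_-}X$ of the multiplication-by-two cover of the Jacobian. For $d_->0$ this is connected, since $\pi_1(\operatorname{Sym}^{d_-}X)$ surjects onto $H_1(X,\mathbb Z)$. For $d_-=0$ it consists of $2^{2g}$ points.

Thus an unordered type with $d_\pm\ge0$ contributes $2^{2g}$ components if one of $d_\pm$ is zero, and one component otherwise. (With $\deg M\ge0$, the case $d_+=0$ requires $g=0$, where these two numbers agree.) It remains to count the types.

* **$q=0$.** Here $d_\pm\equiv e\bmod 2$. For even $e$ there are $\kappa+1$ unordered types, and they contribute $\kappa+2^{2g}$ components. For odd $e$ there are $\kappa$ unordered types, and they contribute $\kappa$ components.
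* **$q>0$.** There are $2^q$ choices of weights for $M$. For each choice, $d_+$ runs through one parity class as the degree varies. Changing the weight at one of the $q$ points changes that parity. So each $d_+\in\{0,\dots,4\kappa-q\}$ occurs for $2^{q-1}$ types. No type is its own inverse. The contribution is therefore
$$2^{q-2}(4\kappa-q+1)+2^{q-1}(2^{2g}-1).$$

Adding the $(2^{2g}-1)c$ components with nontrivial determinant gives the last three entries for $n=2$. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** Weight systems with values in $\{0,\frac12\}$ correspond to tuples $(b_x)\in\{0,\dots,n\}^s$, and all have $q=0$. Exactly $\lceil(n+1)^s/2\rceil$ of these tuples have even sum. Among them, $2^{s-1}$ lie in the third row of the table. For even $n$, another $2^{s-1}$ lie in the fourth row. The rest lie in the first row. Summing gives the two formulas.

For $n\ge3$ we have $\lceil(n+1)^s/2\rceil+2^s>2^{2s-1}+2^{s-1}$, so the count exceeds (1.1). For $n=2$, our count minus (1.1) is
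$$2^{2g-1}(3^s+2^s+1-4^s)-2^{s-1}.$$
For $s=1$ this equals $2^{2g}-1$, which is positive because $g\ge1$. For $s\ge2$ it is negative. ∎
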